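\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title{A sharp threshold between travelling waves and accelerating fronts in a PDE--ODE system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a biomass equation with degenerate and singular diffusion, coupled to an ODE for an immobile substrate. Mitra, Hughes, Sonner, Eberl and Dockery constructed a travelling wave (TW) with a sharp front for this system in part of the parameter space. We show that TWs exist if and only if an explicit number $\calR$, which does not depend on the diffusion coefficient, lies in $(0,1)$. In this case there is exactly one wave for each speed in a half-line $[v^*,\infty)$, and only the slowest has a sharp front.

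We also describe how the waves are lost. As $\calR\nearrow1$, the speed $v^*$ diverges at a rate that we determine. For every $\calR>1$, a class of compactly supported initial data produces fronts that accelerate exponentially. The proof uses a barrier for the first moment of the biomass and needs no comparison principle for the system.
\end{abstract}

\textbf{Keywords:} travelling waves, minimal speed, front acceleration, degenerate diffusion, PDE--ODE system, biofilm

\tableofcontents

\section{Introduction}
The growth of a biofilm on an immobile substrate is described by the system
\begin{subequations}\label{eq:PDE}
\begin{align}
&\p_tM=\p_x[D(M)\,\p_xM]+(f(S)-\lambda)M,\\
&\p_tS=-\gamma f(S)M,
\end{align}
\end{subequations}
for $x\in\R$ and $t>0$. Here $M\in[0,1)$ is the biomass density, $S\in[0,1]$ is the substrate concentration, and $\lambda,\gamma>0$ are the rates of cell loss and consumption. The standard choice for cellulolytic biofilms is
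\begin{equation}\label{eq:model}
D(m)=\frac{\delta\,m^a}{(1-m)^b},\qquad f(s)=\frac{s}{\kappa+s},\qquad a,b>1,\quad\delta,\kappa>0.
\end{equation}

The closest earlier work is that of Mitra, Hughes, Sonner, Eberl and Dockery \cite{MHSED}. To our knowledge, their Theorem 2.1 is the best available existence result for travelling waves (TWs) of \eqref{eq:PDE}. It gives a unique speed with a sharp-fronted wave under two conditions: an integral $\mathcal G$ is positive, and the nullcline of $M$ crosses the line $M=1$. They also exclude waves when $\mathcal G$ takes a negative value. Their computations indicate that the nullcline condition is not necessary, but they found no waves for large cell-loss rates. Waves without a sharp front were not classified, and the dynamics in the absence of waves was discussed only heuristically.

We remove the nullcline condition, weaken the hypotheses on $D$ and $f$, and obtain all TWs under a condition that is necessary and sufficient (Theorem \ref{th:TW}). We then determine the growth of the minimal speed at the threshold (Theorem \ref{th:speed}). Finally, we prove that beyond the same threshold the Cauchy problem has compactly supported solutions that spread exponentially fast (Theorem \ref{th:Cauchy}).

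Several of our tools are borrowed. The first integral, the function $\Phi$ below and the obstruction expressed by $\mathcal G$ come from \cite{MHSED}. The use of the time integral of $M$ as an unknown goes back at least to Britton \cite{Britton}. When the diffusion is linear in $M$, it reduces the system to a scalar parabolic equation with a comparison principle; see \cite{DG} and the recent classification of waves in \cite{GIM}. That reduction is not available for \eqref{eq:PDE}. Our treatment of the wave equation follows the first-order method for scalar degenerate equations \cite{GK,MM}, and the formula for the speed is of Hadeler--Rothe type \cite{HR}. Threshold speeds with sharp profiles were obtained for other degenerate systems, with monotone waves, in \cite{MST,MS}.

For the Cauchy problem, the nearest result we know is due to Jacobs, Kim and Tong \cite{JKT}. They study a Hele-Shaw model with an immobile nutrient and no cell loss, in which the mass grows exponentially when the initial nutrient level exceeds one. Their analysis uses a comparison principle and an explicit formula for the mass, both of which rely on the absence of cell loss. We work instead with the second primitive of $M$, a device from the theory of the porous medium equation \cite{Vazquez}, and construct a barrier whose position is determined by the solution itself.

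The paper is organized as follows. Section \ref{sec:prelim} contains the hypotheses and the main theorems. The waves are classified in Section \ref{sec:TW}, and their minimal speed is studied in Section \ref{sec:speed}. Section \ref{sec:Cauchy} treats the Cauchy problem. In Section \ref{sec:interp} we compare the results with the computations of \cite{MHSED} and state what remains open.

\section{Preliminaries and main results}\label{sec:prelim}
Throughout, $\lambda,\gamma>0$ and the following properties hold.
\begin{enumerate}[label=(P\arabic*)]
\item $D\in C([0,1))$ is positive on $(0,1)$, with $\int_0^{1/2}m^{-1}D(m)\dd m<\infty$ and $\int_{1/2}^1D=\infty$.
\item $f:[0,1]\to[0,\infty)$ is Lipschitz and nondecreasing, with $f(0)=0$ and $f>0$ on $(0,1]$.
\end{enumerate}
They are implied by the hypotheses of \cite{MHSED}, and they allow any $a>0$ and $b\ge1$ in \eqref{eq:model}.

\subsection{Auxiliary quantities}
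The functions
\[
p(m):=\int_0^m\frac{D(\varrho)}{\varrho}\dd\varrho,\qquad
\beta(m):=\int_0^mD(\varrho)\dd\varrho,\qquad
\Phi(m):=\int_0^m\varrho D(\varrho)\dd\varrho
\]
are increasing bijections from $[0,1)$ to $[0,\infty)$. Let $\Psi:=\Phi^{-1}$, extended by zero to negative arguments. Since $\Phi(m)\le m^2p(m)$,
\begin{equation}\label{eq:Psi}
\Phi(m)=o(m^2)\ \text{ as }m\searrow0,\qquad \Psi(y)/\sqrt y\to\infty\ \text{ as }y\searrow0.
\end{equation}

Let $\sigma$ solve $\sigma'=-\gamma f(\sigma)$ with $\sigma(0)=1$. By (P2), it decreases strictly from $1$ to $0$ on $[0,\infty)$. A point that has been exposed to the accumulated biomass $w=\int M\dd t$ has substrate level $\sigma(w)$. We set
\[
r(w):=f(\sigma(w))-\lambda,\qquad h(w):=\int_0^wr=\frac{1-\sigma(w)}{\gamma}-\lambda w,\qquad r_0:=r(0).
\]
The function $r$ is nonincreasing, so $h$ is concave. The mean value of $h$ is also concave, since
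\begin{equation}\label{eq:hbar}
\bar h(A):=\frac1A\int_0^Ah=\int_0^1h(As)\dd s,\qquad
\bar h'(A)=\int_0^1s\,r(As)\dd s=\frac{h(A)-\bar h(A)}{A}.
\end{equation}
The number that governs all our results is
\[
\calR:=\max_{A\ge0}\bar h(A).
\]
We have $\calR>0$ if and only if $\lambda<f(1)$. In this case $|r|\le f(1)$, and $h$ has a unique positive zero $W$. By \eqref{eq:hbar}, every maximizer of $\bar h$ then lies in $(0,W)$.

To express the threshold in terms of $\lambda$, put
\begin{equation}\label{eq:lc}
\lambda_c:=\sup_{A>0}\frac2{A^2}\int_0^A\Big(\frac{1-\sigma(w)}{\gamma}-1\Big)\dd w .
\end{equation}
If $\gamma\ge1$, then $\lambda_c=0$ and $\calR<1$. If $\gamma<1$, the supremum is positive and attained, and $\lambda_c<f(1)$ because $1-\sigma(w)\le\gamma f(1)w$. In both cases $\calR-1$ has the sign of $\lambda_c-\lambda$.

\subsection{Main theorems}
\begin{definition}[Travelling wave]
A TW with speed $v>0$ is a continuous map $(M,S):\R\to[0,1)\times[0,1]$ of the variable $\xi=x-vt$, with $M\not\equiv0$, such that
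\[
-vM'=\beta(M)''+(f(S)-\lambda)M,\qquad vS'=\gamma f(S)M
\]
in the sense of distributions, $M(\pm\infty)=0$ and $S(+\infty)=1$.
\end{definition}

\begin{theorem}[Classification of the TWs]\label{th:TW}
TWs exist if and only if $0<\calR<1$, that is, $\lambda_c<\lambda<f(1)$. In this case there is $v^*>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item A TW with speed $v$ exists if and only if $v\ge v^*$. It is unique up to translation, and $S(-\infty)=\sigma(W)$.
\item For $v=v^*$ the front is sharp: after a translation, $\{M>0\}=(-\infty,0)$ and $p(M(\xi))\sim v^*|\xi|$ as $\xi\nearrow0$. For $v>v^*$, $M$ is positive on $\R$.
\item The minimal speed is given by
\begin{equation}\label{eq:minmax}
(v^*)^2=\min_\mu\ \sup_{0<w<W}\frac{\Phi(\mu(w))}{\int_0^w(\mu-h)},
\end{equation}
where $\mu$ ranges over the continuous functions $[0,W]\to[0,1)$ for which the denominator is positive on $(0,W)$.
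\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{MHSED}]
The integral of \cite{MHSED} is $\mathcal G(\sigma(A))=\gamma^2A(1-\bar h(A))$, and their nullcline condition reads $\max h>1$. Their theorem therefore gives the wave of speed $v^*$ when $\calR<1<\max h$, and their non-existence result covers $\calR>1$.
\end{remark}

We write $u_1\lesssim u_2$ if $u_1\le Cu_2$ with $C$ independent of $\e$, and $u_1\asymp u_2$ if also $u_2\lesssim u_1$.

\begin{theorem}[The minimal speed near the threshold]\label{th:speed}
Let $\gamma<1$, and let $(1-m)^bD(m)\to\delta>0$ as $m\nearrow1$, where $b>1$. As $\e:=\lambda-\lambda_c\searrow0$,
\[
v^*\asymp\begin{cases}
\e^{-(b+1)/4}&\text{if }1<b<3,\\
\e^{-1}\log(1/\e)&\text{if }b=3,\\
\e^{-(b-1)/2}&\text{if }b>3.
\end{cases}
\]
For $b>3$, let $A_c$ be the maximizer of $\bar h$ and $G_0(w):=\int_0^w(1-h)$, both taken at $\lambda=\lambda_c$. Then
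\begin{equation}\label{eq:const}
(v^*)^2\sim\frac{\delta}{b-1}\Big(\frac{2}{A_c^2\,\e}\int_0^{A_c}G_0^{-1/(b-1)}\Big)^{b-1}.
\end{equation}
\end{theorem}

\begin{definition}[Compactly supported solution]
A solution is a continuous map $(M,S):\R\times[0,\infty)\to[0,1)\times[0,1]$ that satisfies \eqref{eq:PDE} in distributions, with diffusion term $\p_{xx}\beta(M)$, such that $S(\cdot,0)=1$, $M_0:=M(\cdot,0)\not\equiv0$, and $M$ has bounded support on bounded time intervals. Its front is
\[
X(t):=\sup\{x:\ M(x,s)>0\text{ for some }s\le t\}.
\]
\end{definition}

\begin{theorem}[Propagation and acceleration]\label{th:Cauchy}
Let $\lambda<f(1)$. A solution exists for every compactly supported $M_0\not\equiv0$ with values in $[0,1)$ and $\beta(M_0)\in H^1(\R)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Every solution satisfies $X(t)\le C(1+t)e^{r_0t}$ for some $C$. If $\max h<1$, then $X(t)\le C(1+t)$.
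\item Let $\calR>1$. There are $K,\alpha>0$ and $L>1$, depending only on $D,f,\lambda,\gamma$, such that every solution satisfies one of the alternatives
\begin{align}
&X(t)-X(s)\le K(1+t-s)\quad\text{for all }0\le s\le t,\label{eq:slow}\\
&\liminf_{t\to\infty}e^{-\alpha t}X(t)>0\quad\text{and}\quad\liminf_{t\to\infty}e^{-\alpha t}\int_\R M(x,t)\dd x>0.\label{eq:fast}
\end{align}
If $M_0\ge\frac12$ on $[X(0)-L,X(0)-1]$, then \eqref{eq:fast} holds.
\end{enumerate}
\end{theorem}

\section{The existence of travelling waves}\label{sec:TW}
In this section we prove Theorem \ref{th:TW}. The unknown is $\Phi(M)/v^2$, regarded as a function of the accumulated biomass.

\subsection{The first-order problem}
For $\lambda<f(1)$ and $c>0$, consider
\begin{equation}\label{eq:z}
z'=\Psi(cz)-h(w)\quad\text{on }[0,W],\qquad z(W)=0.
\end{equation}

\begin{lemma}[Ordering of the solutions]\label{lem:z}
Problem \eqref{eq:z} has a unique solution $z_c$. It is positive on $(0,W)$, and it is continuous and nonincreasing in $c$. Moreover:
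\begin{enumerate}[label=(\roman*)]
\item If $\zeta\in C^1([0,W])$ satisfies $\zeta'\le\Psi(c\zeta)-h$ and $\zeta(W)\ge0$, then $z_c\le\zeta$.
\item $z_c(0)>0$ for small $c$.
\item The function $m_c:=\Psi(cz_c)$ satisfies $m_c(w)\le\lambda(W-w)$ near $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The right-hand side is bounded and continuous, so a solution exists by Peano's theorem. Wherever $z_c>\zeta$ we have $(z_c-\zeta)'\ge0$. A positive difference would thus persist up to $W$, which proves (i). Uniqueness follows, and with it continuity in $c$, by the Arzel\`a--Ascoli theorem.

In $(0,W)$ we have $z_c'=-h<0$ wherever $z_c\le0$. Hence $z_c(w)\le0$ at an interior point would force $z_c(W)<0$, and so $z_c>0$ on $(0,W)$. For $c_1<c_2$, we can now apply (i) with $c=c_2$ and $\zeta=z_{c_1}$ to get $z_{c_2}\le z_{c_1}$.

Since $z_c(w)=\int_w^W(h-\Psi(cz_c))\le\int_0^Wh$, we have $z_c(0)\to\int_0^Wh>0$ as $c\searrow0$. This is (ii).

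Finally, suppose that $m_c>h$ at a point beyond a maximizer of $h$. From there on $m_c$ increases and $h$ does not, so $z_c'>0$ up to $W$, which is impossible. Thus $m_c\le h\le\lambda(W-w)$ near $W$.
\end{proof}

\begin{lemma}[Reduction]\label{lem:red}
Let $v>0$ and $c=v^2$. A TW with speed $v$ exists if and only if $\lambda<f(1)$ and $z_c(0)=0$. Up to translation, it is given by $M=m_c(w)$ and $S=\sigma(w)$, where
\begin{equation}\label{eq:xi}
\xi=-v\int_{W/2}^{w(\xi)}\frac{\dd s}{m_c(s)}.
\end{equation}
If the integral converges at $w=0$, then $w$ is extended by zero to the right.
\end{lemma}
\begin{proof}
Let $(M,S)$ be a TW. Then $S$ is $C^1$ and nondecreasing. It is positive because $f$ is Lipschitz and $f(0)=0$. The function $w:=\sigma^{-1}(S)$ satisfies $w'=-M/v$ and $w(+\infty)=0$, and $(f(S)-\lambda)M=-v\,h(w)'$. Hence $\beta(M)\in C^1$, and $\beta(M)'-v(h(w)-M)$ is constant. It follows that $\beta(M)'$ has limits, possibly infinite, at $\pm\infty$. Both limits vanish because $\beta(M)$ is bounded. Therefore
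\begin{equation}\label{eq:first}
\beta(M)'=v\,(h(w)-M),\qquad h(w(-\infty))=0.
\end{equation}
If $\lambda\ge f(1)$, then $h\le0$, so $\beta(M)$ is nonincreasing and $M\equiv0$. Thus $\lambda<f(1)$ and $w(-\infty)=W$.

Consider the interval $\{0<w<W\}$. A zero of $M$ in it would have $\beta(M)'>0$, which contradicts $M\ge0$. So $w$ is a coordinate on this interval. By \eqref{eq:first}, $z:=\Phi(M)/c$ satisfies $\dd z/\dd w=M-h$. Since $M$ tends to zero at both ends of the interval, $z=z_c$ and $z_c(0)=0$. Formula \eqref{eq:xi} follows from $w'=-M/v$.

Conversely, let $z_c(0)=0$. The integral \eqref{eq:xi} diverges at $W$ by Lemma \ref{lem:z}(iii), so $w$ is defined on $\R$ and $M=m_c(w)$ is continuous. The identities $w'=-M/v$ and \eqref{eq:first} hold where $w>0$. Their right-hand sides tend to zero with $w$, so they hold on $\R$. Differentiation gives the TW equations.
\end{proof}

\subsection{Behaviour at the leading edge}
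Given $c_0>0$, we use \eqref{eq:Psi} to choose $w_0\in(0,W)$ such that
\begin{equation}\label{eq:w0}
\Psi(c_0w^2)>2w+2f(1)w\ge2w+2h(w)\qquad\text{for }0<w\le w_0.
\end{equation}

\begin{lemma}[Two types of leading edge]\label{lem:edge}
Let $c\ge c_0$.
\begin{enumerate}[label=(\alph*)]
\item If $z_c(w_1)<w_1^2$ for some $w_1\in(0,w_0]$, then $z_c(0)=0$ and $\int_0^{w_0}1/m_c=\infty$.
\item If $z_c\ge w^2$ on $(0,w_0]$ and $z_c(0)=0$, then $\beta(m_c)\ge cw/2$ on $(0,w_0]$. Furthermore, as $w\searrow0$,
\[
\beta(m_c(w))\sim cw,\qquad p(m_c(w))\sim c\int_0^w\frac{\dd s}{m_c(s)}<\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:w0}, $z_c-w^2$ has positive derivative at each of its zeros in $(0,w_0]$. Hence $z_c<w^2$ on $(0,w_1]$, and $z_c(0)=0$. For $w\le w_1$ it follows that $\int_0^wm_c=z_c(w)+\int_0^wh\le Cw^2$. The Cauchy--Schwarz inequality gives $\int_{w/2}^w1/m_c\ge1/(4C)$, and summing over dyadic intervals proves the divergence.

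(b) Here $m_c\ge\Psi(c_0w^2)$. Thus $h/m_c\le\frac12$ by \eqref{eq:w0}, and $h/m_c\to0$ as $w\searrow0$ by \eqref{eq:Psi}. From $\Phi(m_c)'=c(m_c-h)$ we obtain
\[
\beta(m_c)'=c\Big(1-\frac h{m_c}\Big),\qquad p(m_c)'=\frac c{m_c}\Big(1-\frac h{m_c}\Big).
\]
All claims follow by integrating from $0$.
\end{proof}

\subsection{Existence and non-existence}
\begin{proof}[Proof of Theorem \ref{th:TW}]
By Lemma \ref{lem:red} we may assume $\lambda<f(1)$. By Lemma \ref{lem:z}, the set $\mathcal C:=\{c>0:z_c(0)=0\}$ is either empty or a half-line $[c^*,\infty)$ with $c^*>0$.

\emph{Necessity.} If $c\in\mathcal C$ and $A\in(0,W)$ maximizes $\bar h$, then
\[
0<z_c(A)=\int_0^A(m_c-h)<A(1-\calR).
\]
Hence $\calR<1$.

\emph{Sufficiency.} Let $\mu$ be admissible in \eqref{eq:minmax}, with finite supremum $c$. Then $\zeta(w):=\int_0^w(\mu-h)$ satisfies $\zeta'\le\Psi(c\zeta)-h$. Lemma \ref{lem:z}(i) gives $0\le z_c(0)\le\zeta(0)=0$, so $c\in\mathcal C$.

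If $\calR<1$, such a $\mu$ exists. Fix $k\in(\calR,1)$ and take $\mu(w)=\min\{Nw,k\}$ with $N>r_0$. For $w\le k/r_0$ we have $\mu\ge r_0w\ge h$, and for small $w$ we have $\zeta(w)\ge(N-r_0)w^2/2$. For $w\ge k/r_0$,
\[
\zeta(w)\ge(k-\calR)w-\frac{k^2}{2N}>0
\]
if $N$ is large. So $\zeta>0$ on $(0,W]$, and $\Phi(\mu)/\zeta$ is bounded by \eqref{eq:Psi}.

Lemma \ref{lem:red} now proves (i) with $v^*=\sqrt{c^*}$. For $\mu=m_{c^*}$ the quotient in \eqref{eq:minmax} is identically $c^*$, which completes the proof of (iii).

\emph{Sharpness.} We apply Lemma \ref{lem:edge} with $c_0=c^*/2$. If $z_{c^*}$ were in case (a), then by continuity so would be $z_c$ for some $c<c^*$. This would give $c\in\mathcal C$. Hence $z_{c^*}$ is in case (b), and \eqref{eq:xi} gives the assertions for $v=v^*$.

Let $c>c^*$, and suppose that $z_c$ is also in case (b). Then $\beta(m_c)\sim cw$ and $\beta(m_{c^*})\sim c^*w$, so $m_c>m_{c^*}$ near $0$. Consequently $z_c-z_{c^*}=\int_0^w(m_c-m_{c^*})>0$ for small $w$, which contradicts Lemma \ref{lem:z}. Thus $z_c$ is in case (a), and $M>0$ on $\R$.
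\end{proof}

\section{The minimal speed near the threshold}\label{sec:speed}
\begin{proof}[Proof of Theorem \ref{th:speed}]
At $\lambda=\lambda_c$, the function $G_0(w)=w(1-\bar h(w))$ is nonnegative. Its positive zeros are the maximizers of $\bar h$. At such a point $A_c$ we have $\int_0^1s\,r(A_cs)\dd s=0$. Since $r_0>0$ and $r$ is nonincreasing, $G_0''=-r>0$ on $[A_c,\infty)$. Hence $A_c$ is unique, and $G_0(w)\asymp w(w-A_c)^2$ on bounded intervals.

For $\lambda=\lambda_c+\e$ put $G_\e(w):=\int_0^w(1-h)=G_0(w)+\e w^2/2$. For small $\e$, the zero $W$ is bounded and exceeds $A_c$. Write $c=c^*$, $z=z_c$, $m=m_c$, and
\[
E(w):=\int_0^w(1-m)=G_\e(w)-z(w),\qquad q:=\frac1{b-1},\qquad J:=\int_0^1(\e+s^2)^{-q}\dd s.
\]
The hypothesis on $D$ gives
\begin{equation}\label{eq:tail}
1-\Psi(y)\sim(\delta q/y)^q\ \text{ as }y\to\infty,\qquad 1-\Psi(y)\asymp1-\beta^{-1}(y)\asymp\min\{1,y^{-q}\}.
\end{equation}
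The integral $J$ is of order $\e^{1/2-q}$, $\log(1/\e)$ or $1$ for $b<3$, $b=3$ or $b>3$, respectively. The three rates are therefore equivalent to $c^q\asymp J/\e$.

\emph{Lower bound.} Since $0\le z\le G_\e$,
\begin{equation}\label{eq:low}
\int_0^{A_c}[1-\Psi(cG_\e)]\le E(A_c)\le G_\e(A_c)=\tfrac12A_c^2\,\e.
\end{equation}
On $[0,A_c]$ we have $G_\e\lesssim\e+(A_c-w)^2$. If $c\e\le1$, the left-hand side of \eqref{eq:low} is $\gtrsim\sqrt\e$, which is impossible for small $\e$. So $c\e>1$, and \eqref{eq:tail}--\eqref{eq:low} give $c^{-q}J\lesssim\e$. Since $J\gtrsim\e^{1/2-q}$ in all cases, we also get $c\gtrsim\e^{-(b+1)/2}$. In particular $c^{-1}\log c=o(\e)$.

\emph{Upper bound.} Choose $w_0<A_c$, independent of $\e$, satisfying \eqref{eq:w0} with $c_0=1$. As in the proof of Theorem \ref{th:TW}, $z$ is in case (b) of Lemma \ref{lem:edge}. Hence $1-m\lesssim\min\{1,(cw)^{-q}\}$ on $(0,w_0]$, and
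\[
E(w_0)\lesssim c^{-q}+c^{-1}\log c.
\]
Fix $\vartheta\in(0,1)$. For small $\e$ we have $z(w_0)>\vartheta G_\e(w_0)$, while $z(W)=0$. Let $w_\e>w_0$ be the first point at which $z=\vartheta G_\e$. On $[w_0,w_\e]$ we have $1-m\lesssim(cG_\e)^{-q}$ and $G_\e\asymp\e+(w-A_c)^2$. Therefore
\begin{equation}\label{eq:up}
\tfrac12(1-\vartheta)\,\e w_\e^2\le(1-\vartheta)G_\e(w_\e)=E(w_\e)\lesssim c^{-q}J+o(\e).
\end{equation}
This gives $\e\lesssim c^{-q}J$.

\emph{The constant.} Let $b>3$, so that $K_*:=(\delta q)^q\int_0^{A_c}G_0^{-q}$ is finite. Fatou's lemma in \eqref{eq:low} gives $\liminf\frac12A_c^2\e c^q\ge K_*$.

By \eqref{eq:up}, $E(w_\e)\to0$ and $G_\e(w_\e)\to0$. Hence $w_\e\to A_c$, and $z\to G_0$ pointwise on $(0,A_c)$. The bounds above show that $c^q(1-m)\lesssim G_0^{-q}$ on $(0,w_\e)$. Dominated convergence then yields $c^qE(w_\e)\to K_*$, and \eqref{eq:up} gives $\limsup\frac12A_c^2\e c^q\le K_*/(1-\vartheta)$. Letting $\vartheta\searrow0$ proves \eqref{eq:const}.
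\end{proof}

\section{Propagation of compactly supported solutions}\label{sec:Cauchy}
In this section $\lambda<f(1)$. A solution satisfies $S=\sigma(w)$ with $w(x,t):=\int_0^tM(x,s)\dd s$, so that
\[
\p_tM=\p_{xx}\beta(M)+r(w)M.
\]
Its mass lies between $e^{-\lambda t}\|M_0\|_1$ and $e^{r_0t}\|M_0\|_1$. We introduce
\[
P(x,t):=\int_x^\infty(y-x)M\dd y,\quad Q(x,t):=\int_x^\infty M\dd y,\quad I(x,t):=\int_x^\infty(y-x)\,r(w)M\dd y.
\]
Testing the equation with $(y-x)_+$ gives
\begin{equation}\label{eq:P}
\p_xP=-Q,\qquad\p_{xx}P=M,\qquad\p_tP=\beta(M)+I.
\end{equation}
All three derivatives are continuous, so classical maximum arguments apply to $P$. In particular,
\begin{equation}\label{eq:Psub}
P(x,t)-P(x,s)\le\int_s^t[\beta(M)+r_0P](x,\tau)\dd\tau\qquad\text{for }s\le t.
\end{equation}

\subsection{A barrier for the first moment}
For $k\in(0,1)$ let $\ell:=p(k)$. Define $B\in C^2(\R)$ by $B=0$ on $(-\infty,0]$ and
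\[
B''(\xi)=p^{-1}(\min\{\xi,\ell\})\qquad\text{for }\xi\ge0.
\]
On $(0,\ell)$ we have $\beta(B'')'=B''$. It follows that, for $\xi\ge0$,
\begin{equation}\label{eq:B}
\beta(B'')\le B',\qquad B\le\xi B',\qquad B'\ge k(\xi-\ell)_+,\qquad B\ge\tfrac k2(\xi-\ell)_+^2.
\end{equation}

\begin{lemma}[Comparison near the front]\label{lem:tip}
Let $M:\R\times[t_0,t_1]\to[0,1)$ be continuous with bounded support, and assume \eqref{eq:Psub}. Let $\Lambda>0$ be a constant, and let $Z\in C^1$ satisfy $\dot Z\ge1+r_0\Lambda$. Suppose that
\begin{equation}\label{eq:below}
P(Z(t)-\xi,t)\le B(\xi)
\end{equation}
holds for $t=t_0$ and $\xi\le\Lambda$, and also for $\xi=\Lambda$ and $t\in[t_0,t_1]$. Then it holds for all $\xi\le\Lambda$ and $t\in[t_0,t_1]$. In particular, $M(x,t)=0$ for $x\ge Z(t)$.
\end{lemma}
\begin{proof}
Otherwise $e^{-(r_0+1)t}[P(x,t)-B(Z(t)-x)]$ has a positive maximum over $\{x\ge Z(t)-\Lambda\}$, at a point with $t>t_0$ and $Z(t)-x<\Lambda$. There $M\le B''$. Comparing with earlier times at the same $x$, and using \eqref{eq:Psub} and \eqref{eq:B}, we obtain
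\[
(r_0+1)(P-B)\le\beta(M)+r_0P-\dot ZB'\le r_0(P-B)+(1+r_0\Lambda-\dot Z)B'\le r_0(P-B).
\]
This contradicts $P>B$.
\end{proof}

\subsection{Upper bounds and existence}
\begin{lemma}[Bound on the support]\label{lem:supp}
Let $M$ be as in Lemma \ref{lem:tip} on $[0,T]$, with mass at most $\mathfrak m$. Put $\Lambda:=2p(\frac12)+16\mathfrak m$. Then $X(t)\le Z(t):=X(0)+\Lambda+(1+r_0\Lambda)t$ on $[0,T]$.
\end{lemma}
\begin{proof}
Take $k=\frac12$, so that $B(\Lambda)\ge\Lambda^2/16>\Lambda\mathfrak m$. The function $P(Z(t)-\Lambda,t)$ vanishes at $t=0$. Suppose that it first reaches $B(\Lambda)$ at time $t_1$. By Lemma \ref{lem:tip}, $M(\cdot,t_1)$ vanishes beyond $Z(t_1)$. Then $P(Z(t_1)-\Lambda,t_1)\le\Lambda\mathfrak m$, a contradiction. Thus Lemma \ref{lem:tip} applies on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cauchy}(i)]
The first bound is Lemma \ref{lem:supp} with $\mathfrak m=e^{r_0T}\|M_0\|_1$.

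Now let $H:=\max h<1$, and put $U(x,t):=P(x,0)+\int_0^t\beta(M)\dd s$. By \eqref{eq:P},
\[
P=U+\int_x^\infty(y-x)h(w)\dd y,\qquad\p_{xx}U=M-h(w),\qquad\p_tU=\beta(M).
\]
Fix $k\in(H,1)$ and $N:=\|M_0\|_1+\beta(H)+1$. Choose $\Lambda$ with $B(\Lambda)>N\Lambda+H\Lambda^2/2$, and let $Z(t):=X(0)+\Lambda+(1+r_0\Lambda)t$.

Suppose that $P(Z(t)-\Lambda,t)$ first reaches $B(\Lambda)$ at time $t_1$. For $t\le t_1$, Lemma \ref{lem:tip} gives $M=w=U=0$ on $x\ge Z(t)$. The function $U-N(Z(t)-x)$ on $\{x\le Z(t),\ t\le t_1\}$ is nonpositive at $t=0$, at $x=Z(t)$, and far to the left, where $U=P(\cdot,0)$. At a positive maximum we would have $M\le h(w)\le H$ and $\beta(M)\ge N\dot Z>\beta(H)$, which is absurd. Hence $U\le N(Z-x)$, and
\[
P(Z(t_1)-\Lambda,t_1)\le N\Lambda+H\Lambda^2/2<B(\Lambda).
\]
So $t_1$ does not exist, and $X(t)\le Z(t)$ for all $t$.
\end{proof}

Well-posedness for systems of this type on bounded domains is studied in \cite{MSo}. The following short construction gives the continuous solutions on $\R$ that we need.

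\begin{proof}[Proof of the existence statement in Theorem \ref{th:Cauchy}]
It suffices to solve on $0\le t\le1$, starting from $M_0$ and a continuous $w^0\ge0$, and to show that the final data have the same properties. Let $\Omega=(-\rho,\rho)$ contain the support of $M_0$, and let $0<\tau<1/\lambda$. Starting from $M^0=M_0$, we solve
\[
M^j-\tau\theta^j_{xx}=(1+\tau r(w^{j-1}))M^{j-1},\qquad M^j=\beta^{-1}(\theta^j),\qquad w^j=w^{j-1}+\tau M^j
\]
for $\theta^j\in H^1_0(\Omega)$. With $\beta^{-1}$ extended as an odd function, each step is a convex minimization problem. The maximum principle gives, by induction,
\[
0\le\theta^j\le\max\beta(M_0)+r_0(\rho^2-x^2)/2.
\]
Thus $M^j$ stays in a compact subset of $[0,1)$, on which $D$ is bounded. Testing with $\theta^j-\theta^{j-1}$ then bounds the piecewise linear interpolants of $\theta^j$ in $L^\infty(0,1;H^1_0)\cap H^1(0,1;L^2)$, uniformly in $\tau$. In one space dimension they are therefore equicontinuous. A subsequence converges uniformly and gives a continuous solution on $\overline\Omega\times[0,1]$, with $\beta(M(\cdot,t))\in H_0^1(\Omega)$ for all $t$.

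Extend all $M^j$ and $\theta^j$ by zero. Since $\theta^j_x(\rho)\le0\le\theta^j_x(-\rho)$, we have $M^j-M^{j-1}\le\tau\theta^j_{xx}+\tau r_0M^{j-1}$ in distributions on $\R$. The limit therefore satisfies \eqref{eq:Psub} and has mass at most $e^{r_0}\|M_0\|_1$. Lemma \ref{lem:supp} and its mirror image bound the support independently of $\rho$. For large $\rho$ we thus have a solution on $\R\times[0,1]$.
\end{proof}

\subsection{Acceleration}
Let $\calR>1$. We will show that a long, nearly saturated layer of recently invaded points renews itself on a growing scale.

We first fix the constants. Since $\bar h$ is concave, there is $A>0$ with
\[
\bar h(A)=1+2\nu>1,\qquad\mu_0:=\bar h'(A)>0.
\]
Put $\alpha:=\nu/A$ and $\bar r:=f(1)$. Choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
\bar r\eta A<2\nu,\qquad\mu_0\sqrt{\eta/2}>2\bar r\eta.
\end{equation}
Take $B$ with $k=1-\eta/4$, and let $\xi_0:=8\ell/\eta$. By \eqref{eq:B},
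\begin{equation}\label{eq:Blarge}
B'(\xi)\ge(1-\tfrac\eta2)\xi,\qquad B(\xi)\ge(1-\tfrac\eta2)\tfrac{\xi^2}2\qquad\text{for }\xi\ge\xi_0.
\end{equation}
Finally, fix $\Lambda_0>\max\{\xi_0,\ A(1+r_0\xi_0),\ 2/(\bar r\eta)\}$.

Given a solution and a time $t_1>0$, we define $\Lambda$, $Y$ and $Z$ for $t\ge t_1$ by
\begin{equation}\label{eq:Y}
\Lambda(t):=\Lambda_0e^{\alpha(t-t_1)},\qquad P(Y(t),t)=(1-\eta)\frac{\Lambda(t)^2}2,\qquad Z(t):=Y(t)+\Lambda(t).
\end{equation}
The function $P(\cdot,t)$ decreases from $+\infty$ to $0$, and $Q>0$ wherever $P>0$. Hence $Y$ is well defined, and it is $C^1$ by the implicit function theorem. From \eqref{eq:Blarge},
\begin{equation}\label{eq:gap}
P(Y,t)\le B(\Lambda)-\eta\Lambda^2/4.
\end{equation}
We call a time $t\ge t_1$ \emph{good} if
\begin{align}
P(Z(t)-\xi,t)&\le B(\xi)&&\text{for all }\xi\le\Lambda(t),\label{eq:H1}\\
w(x,t)&\le A\,(Z(t)-x)_+/\Lambda(t)&&\text{for all }x\ge Y(t).\label{eq:H2}
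\end{align}
The first condition confines the support to $x\le Z$, so that $[Y,Z]$ is almost full by \eqref{eq:Y}. The second bounds the amount of substrate consumed there.

\begin{lemma}[Estimates at a good time]\label{lem:good}
At a good time the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\dot Y>\Lambda/A$.
\item If equality holds in \eqref{eq:H1} at some $\xi\in[\xi_0,\Lambda]$, then $\frac{\mathrm d}{\mathrm dt}P(Z(t)-\xi,t)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the time variable. For $0<\xi\le\Lambda$ put
\[
V(\xi):=\frac1\xi\int_0^\xi(\xi-s)\,r(w(Z-s))\dd s.
\]
Then $V(0^+)=0$ and $V(\xi)\le\bar r\xi/2$. By \eqref{eq:H2}, the monotonicity of $r$, and \eqref{eq:hbar},
\[
V'(\xi)=\frac1{\xi^2}\int_0^\xi s\,r(w(Z-s))\dd s\ge\bar h'(A\xi/\Lambda)\ge\mu_0.
\]
Integration gives
\begin{equation}\label{eq:V}
V>0,\qquad V(\Lambda)\ge(1+2\nu)\Lambda/A,\qquad V(\Lambda)-V(\xi)\ge\mu_0(\Lambda-\xi).
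\end{equation}
Since $M\le1$ and $M=0$ beyond $Z$, we also have
\begin{equation}\label{eq:I}
|I(Z-\xi)-\xi V(\xi)|\le\bar r\int_0^\xi(\xi-s)(1-M(Z-s))\dd s=\bar r\Big[\frac{\xi^2}2-P(Z-\xi)\Big].
\end{equation}

(i) Taking $\xi=\Lambda$ in \eqref{eq:I}, and using \eqref{eq:Y}, \eqref{eq:V} and \eqref{eq:eta}, we get
\[
I(Y)/\Lambda\ge V(\Lambda)-\tfrac12\bar r\eta\Lambda>(1+\nu)\Lambda/A.
\]
Differentiating \eqref{eq:Y} and using \eqref{eq:P} gives
\[
Q(Y)\dot Y=\p_tP(Y)-(1-\eta)\alpha\Lambda^2\ge I(Y)-\alpha\Lambda^2>0.
\]
As $0<Q(Y)\le\Lambda$, it follows that $\dot Y\ge I(Y)/\Lambda-\alpha\Lambda>\Lambda/A$. It also follows that
\begin{equation}\label{eq:Zdot}
\dot Z=\dot Y+\alpha\Lambda\ge V(\Lambda)-\tfrac12\bar r\eta\Lambda.
\end{equation}

(ii) By \eqref{eq:gap}, $\xi<\Lambda$. At the contact point $Z-\xi$ we therefore have $Q=B'(\xi)$ and $M\le B''(\xi)$. Since $P$ is convex and $B''\le1$,
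\[
P(Y)\ge B(\xi)+B'(\xi)(\Lambda-\xi)\ge B(\Lambda)-\tfrac12(\Lambda-\xi)^2.
\]
Together with \eqref{eq:gap}, this keeps the contact point away from the rear end:
\begin{equation}\label{eq:away}
\Lambda-\xi\ge\sqrt{\eta/2}\,\Lambda.
\end{equation}
By \eqref{eq:P}, \eqref{eq:B}, \eqref{eq:I} and \eqref{eq:Blarge}, at the contact point
\[
\frac{\p_tP}{Q}\le\frac{B'(\xi)+\xi V(\xi)+\bar r\eta\xi^2/4}{B'(\xi)}\le1+(1+\eta)V(\xi)+\tfrac12\bar r\eta\xi\le1+V(\xi)+\bar r\eta\Lambda.
\]
Combining this with \eqref{eq:Zdot}, \eqref{eq:V}, \eqref{eq:away} and \eqref{eq:eta} yields
\[
\dot Z-\frac{\p_tP}{Q}\ge\Big(\mu_0\sqrt{\eta/2}-\tfrac32\bar r\eta\Big)\Lambda-1>\tfrac12\bar r\eta\Lambda-1>0.
\]
The derivative in (ii) equals $\p_tP-Q\dot Z$, so it is negative.
\end{proof}

\begin{proposition}[Persistence]\label{prop:persist}
If $t_1$ is good, then every $t\ge t_1$ is good, and \eqref{eq:fast} holds.
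\end{proposition}
\begin{proof}
The set of good times is closed. It is thus enough to show that each good time $t^*$ is followed by an interval $[t^*,t^*+\tau]$ of good times. By Lemma \ref{lem:good}(i) and continuity, $\dot Y>\Lambda/A$ on such an interval. In particular, $Y$ and $Z$ increase there.

Consider the $C^1$ function $\Gamma(\xi,t):=P(Z(t)-\xi,t)-B(\xi)$. At time $t^*$ it is nonpositive on $[\xi_0,\Lambda(t^*)]$ and negative at the right endpoint. At each of its zeros in this interval, $\p_t\Gamma<0$ by Lemma \ref{lem:good}(ii). By compactness, after decreasing $\tau$, we have $\Gamma(\xi,t)\le0$ for $\xi_0\le\xi\le\Lambda(t)$ and $t\in[t^*,t^*+\tau]$. Since $\dot Z>\Lambda_0/A>1+r_0\xi_0$, Lemma \ref{lem:tip} applies with $\xi_0$ in place of $\Lambda$. It gives $\Gamma\le0$ for $\xi\le\xi_0$ as well. This proves \eqref{eq:H1}.

To prove \eqref{eq:H2}, fix $t\in[t^*,t^*+\tau]$ and $x\ge Y(t)$. Then \eqref{eq:H2} holds at $(x,t^*)$. For $s\in[t^*,t]$, the value $w(x,s)$ remains zero as long as $Z(s)\le x$. Once $Z(s)>x$, we have $0<Z(s)-x\le\Lambda(s)$, and so
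\[
\frac{\mathrm d}{\mathrm ds}\,\frac{A(Z-x)}{\Lambda}\ge\frac{A\dot Z}{\Lambda}-\alpha A=\frac{A\dot Y}{\Lambda}>1>M=\p_sw.
\]
Thus \eqref{eq:H2} holds at $(x,t)$.

All times $t\ge t_1$ are therefore good. Integrating $\dot Y>\Lambda/A$ gives $X(t)\ge Y(t)\ge Y(t_1)+(\Lambda(t)-\Lambda_0)/\nu$. The mass is at least $Q(Y)\ge P(Y)/\Lambda=(1-\eta)\Lambda/2$. This is \eqref{eq:fast}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cauchy}(ii)]
Let $K:=\max\{\Lambda_0,\ 1+r_0\Lambda_0,\ \Lambda_0/A\}$. For $t\ge s\ge0$ put
\[
Z_s(t):=X(s)+\Lambda_0+K(t-s).
\]
The function $P(Z_s(t)-\Lambda_0,t)$ vanishes at $t=s$. As long as it does not exceed $(1-\eta)\Lambda_0^2/2$, which is less than $B(\Lambda_0)$, Lemma \ref{lem:tip} applies and gives $X(t)\le Z_s(t)$. If this level is never reached for any $s$, then \eqref{eq:slow} holds.

Otherwise, for some $s$ the level is first reached at a time $t_1>s$. We use this $t_1$ in \eqref{eq:Y}. Then $Z(t_1)=Z_s(t_1)$, and \eqref{eq:H1} holds at $t_1$ by Lemma \ref{lem:tip}. Let $x\ge Y(t_1)$, so that $x\ge X(s)$. Then $M(x,t)$ vanishes for $t\le s$, and also for those $t\in[s,t_1]$ with $Z_s(t)\le x$. Hence
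\[
w(x,t_1)\le\frac{(Z(t_1)-x)_+}{K}\le\frac{A(Z(t_1)-x)_+}{\Lambda_0}.
\]
So $t_1$ is good, and Proposition \ref{prop:persist} gives \eqref{eq:fast}.

Finally, let $M_0\ge\frac12$ on $[X(0)-L,X(0)-1]$, and put $x:=X(0)-L$. Since $w\le t$, \eqref{eq:P} gives $\p_tP\ge r(t)P$. By \eqref{eq:hbar}, $h(A)>\bar h(A)>1$. Therefore
\[
P(x,A)\ge e^{h(A)}P(x,0)\ge\frac e4(L-1)^2.
\]
On the other hand, \eqref{eq:slow} and $M\le1$ would give $P(x,A)\le\frac12(L+K(1+A))^2$. Since $e>2$, the two bounds are incompatible for large $L$.
\end{proof}

\section{Interpretation of the results}\label{sec:interp}
The number $\calR$ can be read as a reproduction number for the front. Suppose that a front moves at speed $v$ and leaves a saturated layer of length $vA$ behind it. Growth increases the first moment of the layer about its rear end at the rate $v^2A\,\bar h(A)$. The advance of the front absorbs first moment at the rate $v^2A$. If $\bar h(A)>1$, the bound $M<1$ leaves no room for the surplus, and the front must speed up. This balance does not involve $D$, which explains why the threshold does not either.

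For the Monod function in \eqref{eq:model} we have $\int_0^\infty\sigma=(1+2\kappa)/(2\gamma)$. If $\gamma<1$, inserting this bound in \eqref{eq:lc} and optimizing over $A$ gives
\[
\lambda_c\ge\frac{(1-\gamma)^2}{1+2\kappa}.
\]
For the default values $\gamma=0.4$ and $\kappa=0.01$ of \cite[Section 5]{MHSED}, the right-hand side is $0.3529\ldots$. The value $0.26$ quoted there for the threshold is thus too small. The bound is consistent with their computations, in which the speed grew rapidly and no waves were obtained below $\lambda=0.36$. For their exponent $b=4$, Theorem \ref{th:speed} gives $v^*\asymp(\lambda-\lambda_c)^{-3/2}$. At the other end of the range, they found no waves for $\lambda\ge0.9$. By Theorem \ref{th:TW}, waves do exist up to $\lambda=f(1)=100/101$.

The existence and classification of the waves is settled under (P1)--(P2), but our description of the Cauchy problem is not complete. For $\calR>1$, we have not shown that \emph{every} solution accelerates: alternative \eqref{eq:slow} is excluded only for the initial data in Theorem \ref{th:Cauchy}(ii). For $\calR\le1\le\max h$, we have no linear bound on the front of a general solution. Convergence to the sharp wave when $\calR<1$ also remains open.

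\end{document}
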